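\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Adiabatic Limits, Torsion and Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the vanishing theorem of Liu and Zhang for almost
Riemannian foliations with spin leaves of positive scalar curvature. The
Levi-Civita connections of the adiabatic family of metrics are replaced by one
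fixed connection, which is metric for the whole family and has small torsion in
the limit. The theorem then follows from the maximum principle. With a
potential added, the same argument proves Connes' vanishing theorem for
arbitrary foliations.
\end{abstract}

\head{Introduction}

A closed spin manifold of positive scalar curvature has vanishing $\Ah$-genus.
Lichnerowicz [L] obtained this by combining his formula for the square of the
Dirac operator with the index theorem of Atiyah and Singer [AS].

Connes [Co] discovered that positivity along a foliation is enough. If the
tangent bundle of a closed oriented manifold $M$ has a spin integrable
subbundle $F$ with a metric of positive leafwise scalar curvature, then
$\langle\Ah(TM),[M]\rangle=0$. His proof belongs to noncommutative geometry.

Liu and Zhang [LZ, Theorem 2.6] gave a differential geometric treatment of
almost Riemannian foliations. Their theorem says that
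$\langle\Ah(F)P(TM/F),[M]\rangle=0$ for every polynomial $P$ in the Pontrjagin
classes. Zhang [Z] later reached all foliations by working on the Connes
fibration. Both arguments stretch the metric transversally and follow the
Levi-Civita connection and its curvature through the limit. Computations of
this kind also underlie [LW] and the recent papers [SY], [Ch].

Our aim is to prove the theorem of Liu and Zhang without any such computation.
A connection that preserves $F$ and a complement of $F$ can be chosen metric
for all the stretched metrics at once. Its curvature and torsion are then fixed
tensors, and the adiabatic limit only rescales the vectors on which they are
evaluated. The associated Dirac operator need not be self-adjoint, and its
square has a first order term coming from the torsion. Neither fact matters,
since we argue at a maximum point of the length of a harmonic spinor.

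The rescaling, the twisted spinor bundles and the metric part of the Bott
connection come from [LZ]. Connections with torsion adapted to a splitting are
familiar for fibrations and foliations (see [Bi], [BY]), and so are
Weitzenb\"ock formulas with torsion (see [AT], [FI]). The use of the maximum
principle goes back to Bochner. What appears to be new is that these tools make
the adiabatic curvature computation unnecessary. No result of [LZ] or [Z] is
assumed below.

We introduce the connection in \S1 and prove the theorem in \S2. In \S3 we
deduce the two variants stated in [LZ, \S3]. The appendix, which is not needed
for the main theorem, removes the almost Riemannian hypothesis.

\head{\S 1. The adiabatic limit of the torsion}

Let $M$ be a closed manifold of dimension $n=p+q$, and let $F\subset TM$ be an
integrable subbundle of rank $p$ with a metric $g^F$. Write $k_F$ for the
scalar curvature of the leaves. We identify $N=TM/F$ with a fixed complement of
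$F$, and denote components in a splitting by superscripts.

The Bott connection [Bo] is given by $\dot\nabla_XU=[X,U]^N$ for
$X\in\Gamma(F)$ and $U\in\Gamma(N)$. By the Jacobi identity it is flat on each
leaf. A metric $g^N$ on $N$ determines symmetric endomorphisms $\omega(X)$ of
$N$, for $X\in F$, by
\[
\langle\omega(X)U,U'\rangle=X\langle U,U'\rangle
-\langle\dot\nabla_XU,U'\rangle-\langle U,\dot\nabla_XU'\rangle.\tag{1.1}
\]
Let $\|\omega\|$ be the maximum of the operator norm of $\omega(X)$ over all
unit vectors $X\in F$. It does not depend on the complement.

Choose metric connections $\nabla^F$ on $F$ and $\nabla^N$ on $N$ as follows.
Along $F$, let $\nabla^F$ be the Levi-Civita connection of the leaves, and let
\[
\nabla^N_X=\dot\nabla_X+\tfrac12\omega(X),\tag{1.2}
\]
which is metric by (1.1). In the directions of $N$, use any metric connections.
Put $\nabla=\nabla^F\oplus\nabla^N$, and let
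$T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$ be its torsion. This one connection
preserves all the metrics
\[
g_\ve=g^F\oplus\ve^{-2}g^N,\qquad 0<\ve\le1.
\]
If $(f_i)$ and $(h_j)$ are orthonormal bases for $g^F$ and $g^N$, then
\[
(e_1,\dots,e_n)=(f_1,\dots,f_p,\ve h_1,\dots,\ve h_q)\tag{1.3}
\]
is orthonormal for $g_\ve$. The bounds $O(\ve)$ below are uniform in the point
and the bases, but may depend on $g^N$ and $\nabla$.

\stat{Theorem 1.1.} {\em For the basis $(1.3)$ and for $X,Y\in F$, the torsion
of $\nabla$ and the curvature $R^N$ of $\nabla^N$ satisfy}
\[
|T(e_a,e_b)|_{g_\ve}\le\tfrac12\|\omega\|+O(\ve),\qquad
R^N(X,Y)=-\tfrac14[\omega(X),\omega(Y)].\tag{1.4}
\]

\pf We have $T(f_i,f_j)=0$, because $\nabla^F$ is torsion free on each leaf. By
(1.2), the $N$-component of $T(f_i,\ve h_j)$ is $\frac12\ve\,\omega(f_i)h_j$,
whose $g_\ve$-length is at most $\frac12\|\omega\|$. The $F$-component has
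length $O(\ve)$. Finally, $T(\ve h_i,\ve h_j)=\ve^2T(h_i,h_j)$ has
$g_\ve$-length $O(\ve)$.

On a leaf, the flatness of $\dot\nabla=\nabla^N-\frac12\omega$ reads
\[
0=R^N(X,Y)-\tfrac12(d^{\nabla^N}\omega)(X,Y)+\tfrac14[\omega(X),\omega(Y)].
\]
The middle term is a symmetric endomorphism and the other two are skew. Taking
the skew part gives the second formula. \eop

\stat{Remark 1.2.} No derivative of $\omega$ occurs in (1.4), whereas one does
occur in the scalar curvature of $g_\ve$. Take $M=L\times S^1$, $F=TL$ and
$g^N=e^{2w}d\theta^2$ with $w\in C^\infty(L)$. Then $\omega=2\,dw$, and $g_\ve$
has scalar curvature $k_F-2\operatorname{div}\operatorname{grad}w-2|dw|^2$ for
every $\ve$. This can be negative somewhere however small $\|\omega\|$ is. So
the constant in the scalar curvature bound [LZ, (2.38)] cannot be taken
independent of $g^N$. This difficulty does not arise in our proof.

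\head{\S 2. Vanishing for almost Riemannian foliations}

We recall the hypothesis in a), give a vanishing criterion for Dirac operators
with torsion in b), and apply it in c).

\head{a). The almost Riemannian condition}

\stat{Definition 2.1.} The triple $(M,F,g^F)$ is {\em almost Riemannian} if
$\|\omega\|$ can be made arbitrarily small by the choice of $g^N$.

\medskip
This is [LZ, Definition 2.1], with $\omega$ measured in the supremum norm as in
[LZ, (2.26), (2.40)].

\head{b). Dirac operators of connections with torsion}

Let $W$ be a closed Riemannian manifold, and let $\nabla$ be a metric
connection on $TW$ with torsion $T$. Let $E=E_+\oplus E_-$ be a graded
Hermitian bundle with an odd, skew-adjoint Clifford action $c$, so that
$c(X)^2=-|X|^2$. Suppose that $E$ has a unitary connection preserving the
grading, also written $\nabla$, with curvature $R^E$ and with
$[\nabla_X,c(Y)]=c(\nabla_XY)$. For an orthonormal basis $(e_a)$ put
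$c_a=c(e_a)$ and
\[
D=\sum_ac_a\nabla_{e_a},\qquad \cR=\sum_{a<b}c_ac_bR^E(e_a,e_b),\qquad
t=\sum_{a<b}|T(e_a,e_b)|.
\]
Let $D_\pm$ be the restriction of $D$ to $\Gamma(E_\pm)$. Inequalities between
endomorphisms will refer to their self-adjoint parts.

\stat{Lemma 2.2.} {\em If every point has an orthonormal basis for which
$\cR>t^2/4$, then $\ind D_+=0$.}

\pf Write $\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$. Since the
metric and $c$ are parallel, $D^2=\sum_{a,b}c_ac_b\nabla^2_{e_a,e_b}$. Since
$\nabla^2_{X,Y}-\nabla^2_{Y,X}=R^E(X,Y)-\nabla_{T(X,Y)}$, this becomes
\[
D^2=-\sum_a\nabla^2_{e_a,e_a}+\cR-\sum_{a<b}c_ac_b\nabla_{T(e_a,e_b)}.\tag{2.1}
\]
Suppose that $Ds=0$ and $s\not\equiv0$. At a maximum point of $|s|^2$, its
Hessian is nonpositive for any connection. At that point (2.1) gives
\begin{align*}
0&\ge\tfrac12\sum_a\nabla^2_{e_a,e_a}|s|^2
 =|\nabla s|^2+\operatorname{Re}\sum_a\langle\nabla^2_{e_a,e_a}s,s\rangle\\
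&\ge|\nabla s|^2+\operatorname{Re}\langle\cR s,s\rangle-t\,|\nabla s|\,|s|
 \ \ge\ \operatorname{Re}\langle\cR s,s\rangle-\tfrac14t^2|s|^2\ >\ 0,
\end{align*}
a contradiction. So the elliptic operators $D_\pm$ are both injective, and
$\ind D_\pm\le0$. But $D_-$ has the same principal symbol as $D_+^*$, so
$\ind D_-=-\ind D_+$. \eop

We return to \S1 and assume that $F$ is spin, $N$ is oriented and $n$ is even.
Let $\Delta_n=\Delta_n^+\oplus\Delta_n^-$ be the complex spinor module. Let
$\Sigma$ be a unitary representation of $\Spin(q)$ in which $-1$ acts by
$-\mathrm{Id}$; an example is $\Delta_q$. (For $q\le1$ we read
$\Spin(q)=\{\pm1\}$ and $\Delta_q=\mathbb C$.) The group
$\Spin(p)\times\Spin(q)$ acts on $\Delta_n\otimes\Sigma$, and $(1,-1)$ acts
trivially. Hence the spin frames of $F$ and the oriented orthonormal frames of
$N$ define a graded bundle $E$ with this fibre. Locally
$E=S(TM)\otimes\Sigma(N)$.

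The connections $\nabla^F$ and $\nabla^N$ induce a connection on $E$, with
curvature
\[
R^E=\tfrac14\sum_{k,l}\langle R^Ff_k,f_l\rangle c(f_k)c(f_l)+\lambda(R^N),
\tag{2.2}
\]
where $\lambda$ is the action of $\mathfrak{so}(q)$ on $\Delta_n\otimes\Sigma$.
Let the basis (1.3) act by the standard Clifford generators on $\Delta_n$. Then
we are in the setting of Lemma 2.2 for $(M,g_\ve)$, and neither $R^E$ nor the
operators $c_a$ depend on $\ve$.

The operator $D$ has the principal symbol of a twisted Dirac operator. The
index theorem for Clifford modules ([AS], [BGV, Theorem 4.3]) therefore gives
\[
\ind D_+=\pm\big\langle\Ah(TM)\ch\Sigma(N),[M]\big\rangle.\tag{2.3}
\]
Here $\ch\Sigma(N)$ is the class of the Chern character form of the locally
defined bundle $\Sigma(N)$, and the sign depends on orientation conventions.

\head{c). The theorem of Liu and Zhang}

\stat{Theorem 2.3.} {\em Let $(M,F,g^F)$ be a closed, transversally oriented,
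almost Riemannian foliation. If $F$ is spin and $k_F>0$, then
\[
\big\langle\Ah(F)P(N),[M]\big\rangle=0\tag{2.4}
\]
for every rational polynomial $P(N)$ in the Pontrjagin classes of $N=TM/F$.}

\pf For odd $n$ this holds for degree reasons, so let $n$ be even. Fix
$\Sigma$. Every term of $\cR$ that involves a vector $\ve h_j$ is $O(\ve)$. To
the other terms we apply (2.2), together with Lichnerowicz's identity on a leaf
(see [LM, II.8.8]),
\[
\tfrac14\sum_{i<j}\sum_{k,l}\langle R^F(f_i,f_j)f_k,f_l\rangle
c(f_i)c(f_j)c(f_k)c(f_l)=\tfrac14k_F.
\]
Theorem 1.1 bounds both $\lambda(R^N(f_i,f_j))$ and $t$, and we obtain
\[
\cR-\tfrac14t^2\ \ge\ \tfrac14k_F-C\|\omega\|^2-O(\ve),\tag{2.5}
\]
where $C$ depends only on $p$, $q$ and $\Sigma$. Choose $g^N$ with
$C\|\omega\|^2<\frac18\min k_F$, and then $\ve$ so small that the right side is
positive. By Lemma 2.2 and (2.3),
\[
\big\langle\Ah(F)\Ah(N)\ch\Sigma(N),[M]\big\rangle=0\quad
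\text{for every }\Sigma.\tag{2.6}
\]

The passage to (2.4) is standard. Take $\Sigma=\Delta_q\otimes\phi$, where
$\phi$ is a unitary representation of $SO(q)$. The class
$u=\Ah(N)\ch\Delta_q(N)$ lies in the rational algebra $\mathcal P$ generated by
the Pontrjagin classes of $N$. Its constant term is nonzero, so it is
invertible in $\mathcal P$. The rational span of the classes $\ch\phi(N)$ is an
algebra. By the Adams operations it contains
$\sum_jk^j\ch_j(N\otimes\mathbb C)$ for all $k\ge1$. Hence it contains each
$\ch_j(N\otimes\mathbb C)$, and so, by Newton's identities, all of
$\mathcal P$. Writing $u^{-1}P(N)$ as a combination of classes $\ch\phi(N)$, we
get (2.4) from (2.6). \eop

Taking $P(N)=\Ah(N)$ gives the following.

\stat{Corollary 2.4.} {\em In the situation of Theorem 2.3, the $\Ah$-genus of
$M$ is zero.}

\head{\S 3. Further vanishing theorems}

The two variants in [LZ, \S3] require only a change of twisting bundle.

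\stat{Theorem 3.1.} {\em Theorem 2.3 remains true if $TM$, rather than $F$, is
assumed to be spin.}

\pf Use $E=S(TM)\otimes\phi(N)$, with the connection induced by $\nabla$.
Formulas (2.2) and (2.3) hold with $\phi$ in place of $\Sigma$. The proof of
Theorem 2.3 then applies with $u=\Ah(N)$. \eop

\stat{Theorem 3.2.} {\em In the situation of Theorem 2.3, the Euler class
$e(N)$ satisfies $\langle\Ah(F)e(N),[M]\rangle=0$.}

\pf We may assume that $n$ and $q$ are even and $q>0$. Subtract the identities
(2.6) for the two half-spin representations, and use
$\Ah(N)\big(\ch\Delta_q^+(N)-\ch\Delta_q^-(N)\big)=\pm e(N)$. \eop

\head{Appendix. Arbitrary foliations}

Lemma 2.2 also yields Connes' theorem in general. The fibration used below is
due to Connes [Co]. The potential, the bound (A.3) and the passage to a doubled
disc bundle follow Zhang [Z, \S2]; see also [SY] and [Ch]. Our change is to use
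a fixed connection with torsion, which reduces the curvature estimates to
(A.2).

\stat{Theorem A.1} (Connes). {\em Theorem 2.3 holds without the almost
Riemannian hypothesis.}

\pf We may assume that $n$ is even and $q>0$. It suffices to prove (2.6). Fix
$\Sigma$ and put $\delta=\min k_F$.

\medskip\noindent{\em Step 1. The connection.}
Let $\pi:\cM\to M$ be the bundle whose fibre over $x$ consists of the Euclidean
metrics on $N_x$. With the $GL(N_x)$-invariant metric
$|\dot g|^2=\operatorname{tr}((g^{-1}\dot g)^2)$, the fibres are complete,
simply connected and nonpositively curved. Replacing $\cM$ by
$\cM\times\mathbb R$ if necessary, we assume that their dimension $m$ is even.

Bott parallel transport acts on the fibres by isometries, trivially on the
factor $\mathbb R$. Being flat on the leaves, it lifts $F$ to an integrable
subbundle $\cF\cong\pi^*F$ of $T\cM$. Let $V$ be the vertical bundle. Let
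$H\cong\pi^*N$ be any lift of $N$, with its tautological metric. Then
$T\cM=\cF\oplus V\oplus H$.

The flow of a lifted leafwise vector field preserves $\cF$, $V$, the metric of
$V$, and the tautological metric of $T\cM/(\cF\oplus V)$. So the Bott
connection of $\cF$ preserves $V$, and it induces metric, leafwise flat
connections on $V$ and on the quotient $H$:
\[
\nabla_Xv=[X,v]^V,\qquad\nabla_Xh=[X,h]^H\qquad(X\in\Gamma(\cF)).
\]
Extend them to metric connections in all directions, and use $\pi^*\nabla^F$ on
$\cF$. The torsion of the direct sum $\nabla$ satisfies
\[
T(\cF,\cF)=0,\qquad T(\cF,V)\subset\cF,\qquad T(\cF,H)\subset\cF\oplus V.
\tag{A.1}
\]

Give $\cM$ the metric $g^\cF\oplus\ve^{-4}g^V\oplus\ve^{-6}g^H$, with
orthonormal basis $(e_a)=(f_i,\ve^2v_k,\ve^3h_j)$. Build $E$ from $\cF\oplus H$
as in \S2b), and form the graded tensor product
$E\,\widehat\otimes\,\Lambda V^*$, where $\Lambda V^*$ is graded by parity. For
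$v\in V$, using the unscaled metric $g^V$, put
\[
c(\ve^2v)=v^*\wedge-\,i_v,\qquad\widehat c(v)=v^*\wedge+\,i_v.
\]
This is a Clifford module as in Lemma 2.2. The operator $\widehat c(v)$ is odd
and self-adjoint, has square $|v|^2$, and anticommutes with every $c_a$.
Lengths of $v$ and of vertical fields will always be measured in $g^V$.

By (A.1), the torsion of a pair $e_a,e_b$ containing some $f_i$ has length
$O(\ve)$ in the rescaled metric. For any other pair the length is
$O(\ve^4\ve^{-3})$. Also, the curvatures of $V$ and $H$ vanish along $\cF$.
Thus, on compact sets,
\[
t=O(\ve),\qquad\cR=\tfrac14k_F+O(\ve).\tag{A.2}
\]

\medskip\noindent{\em Step 2. The radial field.}
Fix a section $\sigma$ of $\cM$. Using the exponential map of the fibres, put
$Z(y)=\exp_y^{-1}\sigma(\pi y)\in V_y$. There is a constant $\kappa$ such that,
on all of $\cM$,
\[
|\nabla_XZ|\le\kappa|X|\qquad(X\in\cF).\tag{A.3}
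\]
To see this, trivialize $\cM$ by Bott transport over a unit speed path in a
leaf. A lift of the path tangent to $\cF$ becomes a constant point $y$, and
$\nabla$ becomes the ordinary derivative in $V_y$. The section $\sigma$ becomes
a path in the fibre, whose speed is at most a constant $\kappa$ because $M$ is
compact. In nonpositive curvature $\exp_y^{-1}$ does not increase lengths,
which proves (A.3).

Put $\eta=\frac17\min(\delta/8,1)$, choose $r>p\kappa/\eta$, and let $\xi=Z/r$.
The set $B=\{|\xi|\le2\}$ is compact. By (A.2) and (A.3) we can fix $\ve$ so
small that
\[
\cR-\tfrac14t^2\ge\delta/8,\qquad\sum_a|\nabla_{e_a}\xi|\le\eta
\qquad\text{on }B.\tag{A.4}
\]

\medskip\noindent{\em Step 3. The double.}
The exponential map at $\sigma$ identifies $\{|\xi|\le3\}$ with a disc bundle
over $M$, which is orientable because $N$ is. Its double $\pi:W\to M$ is an
oriented $S^m$-bundle containing two disjoint copies of $B$. By partitions of
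unity, extend the splitting $\pi^*F\oplus V\oplus\pi^*N$, the metrics and the
metric connections from neighbourhoods of these copies to $W$. This also
extends the Clifford module. No estimate is required of the extensions.

The field equal to $\xi$ on the first copy and to $-\xi$ on the second points
along the meridians towards one pole. It therefore extends to a vertical field
on $W$, again called $\xi$, that vanishes only at the poles. Choose a smooth
function $\chi_0:[0,\infty)\to[0,1]$ with $|\chi_0'|\le2$, equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$. Let $\chi=\chi_0(|\xi|)$ on the two copies
of $B$, and $\chi=0$ elsewhere. For $0<\tau\le1$ put
\[
\Phi=\frac{\widehat c(\xi)}{\chi+\tau},\qquad
\cR'=\cR+\sum_ac_a[\nabla_{e_a},\Phi]+\Phi^2.
\]
Since $\Phi$ anticommutes with the $c_a$, we have $(D+\Phi)^2=D^2+\cR'-\cR$. So
the proof of Lemma 2.2 applies to $D+\Phi$, with $\cR'$ in place of $\cR$.

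On the copies of $B$ we have $\chi+\tau\le2$, $|\xi|\le2$ and
$|e_a\chi|\le2|\nabla_{e_a}\xi|$. Hence
$|[\nabla_{e_a},\Phi]|\le6(\chi+\tau)^{-2}|\nabla_{e_a}\xi|$, and (A.4) gives
\[
\cR'-\tfrac14t^2\ \ge\ (\chi+\tau)^{-2}
\Big(\frac\delta8(\chi+\tau)^2+|\xi|^2-6\eta\Big)>0,
\]
because at each point $\chi=1$ or $|\xi|\ge1$. On the rest of $W$ we have
$\Phi=\widehat c(\xi)/\tau$, with $|\xi|$ bounded away from zero. There
$\Phi^2$ is at least a positive multiple of $\tau^{-2}$, and the other terms of
$\cR'-\frac14t^2$ are $O(\tau^{-1})$. So $\cR'>t^2/4$ everywhere when $\tau$ is
small, and $\ind D_+=\ind(D+\Phi)_+=0$.

Locally $\Lambda V^*\otimes\mathbb C=S(V)\,\widehat\otimes\,S(V)^*$, and the
graded Chern character of $S(V)^*$ is $\pm e(V)/\Ah(V)$. The index theorem and
integration over the fibre now give
\[
0=\big\langle\pi^*\big(\Ah(TM)\ch\Sigma(N)\big)\,e(V),[W]\big\rangle
=2\big\langle\Ah(TM)\ch\Sigma(N),[M]\big\rangle,
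\]
since an even-dimensional sphere has Euler characteristic $2$. This is (2.6).
\eop

\head{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[AS] M. F. Atiyah and I. M. Singer, The index of elliptic operators I, III.
{\em Ann. of Math.} 87 (1968), 484--530, 546--604.

[AT] T. Ackermann and J. Tolksdorf, A generalized Lichnerowicz formula, the
Wodzicki residue and gravity. arXiv:hep-th/9503152.

[BGV] N. Berline, E. Getzler and M. Vergne, {\em Heat Kernels and Dirac
Operators.} Springer, 1992.

[Bi] J.-M. Bismut, The Atiyah--Singer index theorem for families of Dirac
operators: two heat equation proofs. {\em Invent. Math.} 83 (1986), 91--151.

[Bo] R. Bott, On a topological obstruction to integrability. {\em Proc. Sympos.
Pure Math.} 16 (1970), 127--131.

[BY] F. Baudoin and G. Yang, Sub-Laplacian generalized curvature dimension
inequalities on Riemannian foliations. arXiv:2601.02035.

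[Ch] H. Chen, Positive scalar curvature on foliations: leafwise band width.
arXiv:2609.24786.

[Co] A. Connes, Cyclic cohomology and the transverse fundamental class of a
foliation. In {\em Geometric Methods in Operator Algebras,} Pitman Res. Notes
Math. Ser. 123 (1986), 52--144.

[FI] T. Friedrich and S. Ivanov, Parallel spinors and connections with
skew-symmetric torsion in string theory. arXiv:math/0102142.

[L] A. Lichnerowicz, Spineurs harmoniques. {\em C. R. Acad. Sci. Paris} 257
(1963), 7--9.

[LM] H. B. Lawson and M.-L. Michelsohn, {\em Spin Geometry.} Princeton Univ.
Press, 1989.

[LW] K. Liu and Y. Wang, Adiabatic limits, vanishing theorems and the
noncommutative residue. arXiv:math/0609059.

[LZ] K. Liu and W. Zhang, Adiabatic limits and foliations. {\em Contemp. Math.}
279 (2001), 195--208. Numbering as in arXiv:math/9912223.

[SY] G. Su and Z. Yi, Leafwise positive scalar curvature and the Rosenberg
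index. arXiv:2502.02325.

[Z] W. Zhang, Positive scalar curvature on foliations. {\em Ann. of Math.} 185
(2017), 1035--1068.

}
\end{document}
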